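\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\hdim}{hdim}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Prop*}{Proposition}

\begin{document}
\title{Sectors at cone points and the entropy of flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dankwart's theorem that a sequence of flat surfaces of
genus $g\geq2$ and area $1$ diverges in moduli space exactly when the volume
entropy, or the Hausdorff dimension of the Gromov boundary, tends to infinity.
The main step is the pigeonhole principle, applied to one sector at a cone point.

We also give a short proof of his estimate for branched coverings.
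\end{abstract}
\maketitle

\section{Introduction}
A holomorphic quadratic differential on a closed Riemann surface of genus
$g\geq2$ defines a flat metric with finitely many cone points. The universal cover
$\tilde S$ of such a flat surface $S$ is Gromov hyperbolic. Dankwart \cite{Dan}
studied three numbers which describe its large-scale geometry:
\begin{enumerate}[(1)]
\item the volume entropy $e(S)$,
\item the hyperbolicity constant $\delta(S)$ of $\tilde S$,
\item the Hausdorff dimension $\hdim(S)$ of the Gromov boundary of $\tilde S$.
\end{enumerate}
His main result \cite[Theorem 4.1, Corollary 4.2]{Dan} concerns their behavior on
the moduli space $\Q_g$ of flat surfaces of genus $g$ and area $1$.

\begin{Thm*}[Theorem \ref{thmmain}]
Let $S_i$ be a sequence in $\Q_g$. Each of the following statements implies the
other two.
\begin{enumerate}
\item $S_i$ eventually leaves every compact subset of $\Q_g$.
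\item $e(S_i)\to\infty$.
\item $\hdim(S_i)\to\infty$.
\end{enumerate}
\end{Thm*}

The difficulty is to show that a short closed curve forces large entropy. For this
one needs a second, independent loop of bounded length at the same base point,
although the diameter of $S$ may be arbitrarily large. In \cite{Dan} that loop is
found by cutting $S$ along its high cylinders, controlling the diameter and the
geodesics of each piece, and transferring a Bers pants decomposition from the
hyperbolic to the flat metric.

We replace this construction by one observation. A shortest closed geodesic can
be moved onto a cone point. The cone angle is at least $3\pi$, so a set of
directions of measure at least $\pi$ makes a right or larger angle with the
geodesic. The unit sector over these directions has area at least $\pi/2>1$.
Hence it overlaps itself in $S$, and the overlap is the second loop. The resulting
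bound does not involve the genus.

\begin{Prop*}[Proposition \ref{propentropy}]
If $S$ has area $1$ and its shortest essential closed curve has length $l_0(S)$,
then
$$e(S)\geq\frac13\log\frac1{l_0(S)}.$$
\end{Prop*}

For the converse we compare a convergent sequence with a single hyperbolic metric,
so we do not need the continuity of $e$ or $\delta$.

Several ingredients are taken from earlier work. Counting words in two independent
loops is the method of \cite[Lemma 4.3]{Dan} and of the curvature-free collar
lemmas in \cite{BCGS}, \cite{BM}. The estimates of $\delta$ in Lemmas
\ref{lemdelta} and \ref{lemslim} follow \cite[Proposition 4.1]{Dan}. Area
arguments at a cone point are a familiar way to find short saddle connections, see
\cite[Proposition 3.1]{Vor}, and the pigeonhole step is that of Minkowski and
Blichfeldt. Our contribution is the choice of the sector, which makes the new loop
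independent of the short one. No result of \cite{Dan} is assumed.

The last section is not needed for the theorem above. It treats the second result
of \cite{Dan}, on flat branched coverings $T\to S$. Here $\lambda(T)$ is the number
of sheets plus the number of branch points, and $l_b(T)$ is the least length of a
geodesic arc between branch points.

\begin{Thm*}[Theorem \ref{thmcover}]
For each $S\in\Q_g$ there is a number $a(S)>0$ such that every flat branched
covering $T\to S$ satisfies
$$e(T)\leq a(S)+\frac{2\log\lambda(T)}{l_b(T)},\qquad
\hdim(T)\leq 8\hdim(S)\left(a(S)+\frac{2\log\lambda(T)}{l_b(T)}\right).$$
\end{Thm*}

Section \ref{secprel} lists the standard facts that we use. Section
\ref{secsector} contains the sector argument, Section \ref{secmoduli} completes
the proof of the main theorem, and Section \ref{seccover} deals with coverings.

\section{Preliminaries on Gromov boundaries and flat metrics}\label{secprel}
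\subsection{Entropy and the boundary at infinity}
Let $S$ be a closed oriented surface of genus $g\geq2$ with a flat or hyperbolic
metric. Let $(\tilde S,d)$ be its universal cover and $\Gamma$ the deck group. The
\textit{entropy}
$$e(S):=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma: d(p,\gamma p)\leq R\}$$
does not depend on $p\in\tilde S$, and equals $1$ for a hyperbolic metric. The
\textit{Poincar\'e series} $\sum_\gamma\exp(-s\,d(p,\gamma p))$ converges for
$s>e(S)$ and diverges for $s<e(S)$.

A geodesic space is $\delta$-\textit{hyperbolic} if each side of each geodesic
triangle lies within distance $\delta$ of the other two sides. We write
$\delta(S)$ for the infimum of such constants for $\tilde S$. It is finite by the
\v{S}varc--Milnor lemma and the following fact.

\begin{Prop}[{\cite[III.H.1.9]{BH}}]\label{propqi}
A geodesic space which admits an $(L,C)$-quasi-isometric embedding into the
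hyperbolic plane is $\delta$-hyperbolic for a constant $\delta$ depending only on
$L$ and $C$.
\end{Prop}

As in \cite{Dan}, the dimension $\hdim(S)$ refers to a metric on $\partial\tilde S$
which agrees up to a bounded factor with $\xi^{-(\eta,\zeta)_p}$. Here
$(\eta,\zeta)_p$ is the Gromov product and $\xi:=2^{1/(2\delta(S))}$. Coornaert
\cite[Section 7]{Coo} showed that for a proper cocompact action on a proper
geodesic hyperbolic space, the Hausdorff dimension of such a metric is the entropy
divided by $\log\xi$. Thus
\begin{equation}\label{eqhdim}
\hdim(S)=\frac{2}{\log2}\,\delta(S)\,e(S).
\end{equation}

\subsection{Flat surfaces and their moduli space}
A \textit{flat surface} $S=(X,q)$ is a closed Riemann surface $X$ of genus
$g\geq2$ with the metric $|q|$ of a holomorphic quadratic differential $q\neq0$,
see \cite{Str}. The metric is euclidean outside the finite set $\Sigma$ of zeros of
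$q$, the \textit{singularities}. Their cone angles $\vartheta_j$ satisfy
\begin{equation}\label{eqangles}
\vartheta_j\geq3\pi,\qquad \sum_j(\vartheta_j-2\pi)=4\pi(g-1).
\end{equation}

The space $\tilde S$ is CAT(0), and we use the following consequences
\cite[Part II]{BH}. Local geodesics in $\tilde S$ are geodesics, can be prolonged,
and are determined by their endpoints. Balls are convex. If the geodesics $[p,x]$
and $[p,y]$ make an angle of at least $\pi/2$ on both sides, then
\begin{equation}\label{eqcos}
d(x,y)^2\geq d(x,p)^2+d(p,y)^2.
\end{equation}
The translation length $l(\gamma):=\min_x d(x,\gamma x)$ satisfies
$l(\gamma^k)=|k|\,l(\gamma)$. Its minimum $l_0(S)>0$ over all $\gamma\neq1$ is the
length of a shortest essential closed curve.

The space $\Q_g$ of flat surfaces of area $1$ carries its usual topology as the
unit cotangent bundle of the moduli space of Riemann surfaces. (Passing to
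isometry classes divides it by a compact group and does not affect divergence.) We
need two standard properties, see \cite{Hub}.
\begin{enumerate}[(Q1)]
\item The projection $(X,q)\mapsto X$ is proper. So if $(X_i,q_i)$ diverges, the
hyperbolic systole of $X_i$ tends to $0$ by Mumford's theorem \cite{Mum}. By the
collar lemma, $X_i$ then contains essential annuli whose moduli tend to infinity.
\item If $(X_i,q_i)\to(X,q)$, there are diffeomorphisms $h_i:X\to X_i$ such that
$h_i^*|q_i|\to|q|$ uniformly as fields of quadratic forms on $X$. They come from a
smooth local trivialization of the universal curve over Teichm\"uller space.
\end{enumerate}
In this topology singularities may collide. The bilipschitz neighborhoods in
\cite[Section 4]{Dan} describe it only within a stratum, and we do not use them.

\section{A second loop from a sector}\label{secsector}
In this section $S$ is a flat surface of area $1$ and $l_0:=l_0(S)$.

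\begin{Lem}\label{lemloop}
There are $p\in\tilde S$ and $\alpha,\beta\in\Gamma$ such that
$\langle\alpha,\beta\rangle$ is not cyclic and
$$d(p,\alpha p)=l_0,\qquad d(p,\beta p)\leq2.$$
\end{Lem}
\begin{proof}
Take a shortest essential closed curve. If it misses $\Sigma$, it is a closed
straight line, and we push it parallel to itself towards a nearest singularity
until it meets $\Sigma$. This changes neither its length nor its free homotopy
class, so it is still shortest and hence locally geodesic. Lifting it, we obtain a
geodesic line $A\subset\tilde S$, a singularity $p\in A$, and an element
$\alpha\in\Gamma$ which translates $A$ by $l_0$.

The directions at $p$ form a circle of length at least $3\pi$. Delete the two open
arcs of length $\pi$ centered at the two directions of $A$. The remaining
directions have measure at least $\pi$. Let $W$ be the union of the segments of
length $1$ which leave $p$ in these directions and meet no further singularity.
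The last condition excludes only finitely many directions, since the closed unit
ball about $p$ contains finitely many singularities and geodesics are unique.
Uniqueness also shows that different segments meet only in $p$. So in polar
coordinates
$$\operatorname{area}(W)\geq\frac\pi2>1=\operatorname{area}(S).$$
Hence $W$ does not project injectively to $S$, and there are $x\in W$ and
$\beta\neq1$ with $\beta x\in W$. It follows that
$d(p,\beta p)\leq d(p,\beta x)+d(x,p)\leq2$.

By \eqref{eqcos}, each point of $W$ has $p$ as its unique nearest point on $A$. If
$\beta$ preserved $A$, then $\beta p$ would be the point of $A$ nearest to
$\beta x\in W$, and so $\beta p=p$. This is impossible because $\Gamma$ acts
freely. In particular $\beta$ is not a power of $\alpha$. Finally, if
$\langle\alpha,\beta\rangle=\langle\gamma\rangle$ and $\alpha=\gamma^k$, then
$l_0=|k|\,l(\gamma)\geq|k|\,l_0$. So $k=\pm1$ and $\beta$ is a power of $\alpha$, a
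contradiction.
\end{proof}

\begin{Prop}\label{propentropy}
A flat surface $S$ of area $1$ satisfies $e(S)\geq\frac13\log(1/l_0(S))$.
\end{Prop}
\begin{proof}
Take $p,\alpha,\beta$ from Lemma \ref{lemloop}. The surface
$\tilde S/\langle\alpha,\beta\rangle$ has first Betti number at most $2$, whereas a
closed cover of $S$ has first Betti number at least $4$. So it is not closed, and
its fundamental group $\langle\alpha,\beta\rangle$ is free. This group has rank
$2$, and any two generators of a free group of rank $2$ form a basis
\cite[I.2.7]{LS}. Thus different positive words in $\alpha,\beta$ are different
elements of $\Gamma$. For $s>e(S)$ the triangle inequality gives
$$\sum_{n\geq0}\bigl(\exp(-sl_0)+\exp(-2s)\bigr)^n
\leq\sum_{\gamma\in\Gamma}\exp(-s\,d(p,\gamma p))<\infty .$$
Therefore
\begin{equation}\label{eqkey}
\exp(-sl_0)+\exp(-2s)<1,
\end{equation}
and so $\exp(-2s)<1-\exp(-sl_0)\leq sl_0\leq\exp(s)\,l_0$. Hence
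$l_0>\exp(-3s)$ for all $s>e(S)$.
\end{proof}

\section{Entropy and dimension along sequences in moduli space}\label{secmoduli}
To pass from entropy to dimension we need a lower bound for $\delta$. Let
$\rho(S):=\max_{x\in S}d(x,\Sigma)$.

\begin{Lem}\label{lemdelta}
Every $S\in\Q_g$ satisfies
$\delta(S)\geq\frac34\rho(S)\geq\frac34\bigl(6\pi(g-1)\bigr)^{-1/2}$.
\end{Lem}
\begin{proof}
Put $\rho:=\rho(S)$. Some open ball of radius $\rho$ in $\tilde S$ contains no
singularity and is therefore a convex euclidean disc. In an equilateral triangle of
circumradius $r<\rho$ in this disc, the midpoint of a side has distance $3r/4$
from the other two sides. This proves the first inequality.

Each point of $S$ is joined to a nearest singularity by a straight segment of
length at most $\rho$, so $1\leq\frac12\rho^2\sum_j\vartheta_j$. By
\eqref{eqangles},
$\sum_j\vartheta_j\leq3\sum_j(\vartheta_j-2\pi)=12\pi(g-1)$.
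\end{proof}

\begin{Lem}\label{lembounded}
If $S_i$ converges in $\Q_g$, then $e(S_i)$ and $\delta(S_i)$ are bounded.
\end{Lem}
\begin{proof}
Let $(X,q)$ be the limit and $\sigma$ the hyperbolic metric on $X$. Using (Q2),
regard $S_i$ as $X$ with the metric $m_i:=h_i^*|q_i|$. Choose $r>0$ so that the
closed $\sigma$-discs of radius $2r$ about the zeros of $q$ are embedded and
disjoint. Let $U$ be the union of the concentric open discs of radius $r$. Since
$|q|$ is positive definite on the compact set $X\setminus U$, there is $L\geq1$
such that for all large $i$
$$m_i\leq L^2\sigma\ \text{ on }X,\qquad m_i\geq L^{-2}\sigma\ \text{ on }X\setminus U.$$

Let $d_i$ and $d_\sigma$ be the distances on $\tilde X$. Consider an arc in
$\tilde X$ whose endpoints have $\sigma$-distance at least $5r$. Either it misses
the preimage of $U$, or it meets a lifted disc of radius $r$ and then has to cross
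the ring between the radii $r$ and $2r$. In both cases its $m_i$-length is at least
$r/L$. Any arc from $x$ to $y$ contains $\lfloor d_\sigma(x,y)/(5r)\rfloor$
non-overlapping arcs of this kind. Hence
$$\frac{d_\sigma(x,y)}{5L}-\frac rL\leq d_i(x,y)\leq L\,d_\sigma(x,y).$$
The left inequality gives $e(S_i)\leq5L$, and Proposition \ref{propqi} bounds
$\delta(S_i)$.
\end{proof}

\begin{Thm}\label{thmmain}
For a sequence $S_i$ in $\Q_g$, divergence is equivalent to $e(S_i)\to\infty$, and
also to $\hdim(S_i)\to\infty$.
\end{Thm}
\begin{proof}
Suppose that $S_i$ diverges. By (Q1), $S_i$ contains an essential annulus conformal
to $(\R/\Z)\times(0,M_i)$ with $M_i\to\infty$. Write the flat length element there
as $\varphi\,|dz|$. Each horizontal circle has length at least $l_0(S_i)$, so by
the Cauchy--Schwarz inequality
$$M_i\,l_0(S_i)^2\leq\int_0^{M_i}\!\!\int_0^1\varphi^2\,dx\,dy\leq1.$$
Thus $l_0(S_i)\to0$, and $e(S_i)\to\infty$ by Proposition \ref{propentropy}. Lemma
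\ref{lemdelta} and \eqref{eqhdim} then give $\hdim(S_i)\to\infty$.

If $S_i$ does not diverge, it has a convergent subsequence. Along it both $e$ and
$\hdim$ are bounded, by Lemma \ref{lembounded} and \eqref{eqhdim}.
\end{proof}

\section{Entropy and dimension of branched coverings}\label{seccover}
Let $S\in\Q_g$ and let $f:T\to S$ be a connected branched covering with $n$ sheets
and $k$ branch points, where $T$ carries the pulled-back flat metric. Put
$\lambda(T):=n+k$. Let $l_b(T)$ be the least length of a nonconstant local geodesic
in $T$ whose endpoints, possibly equal, are branch points. This is the minimal
distance between lifted branch points in $\tilde T$. The quantity is used in this
sense in \cite[Section 5]{Dan}, where a geodesic of length $R$ is cut at the branch
points into at most $R/l_b(T)$ pieces. For $k=0$ we put $l_b(T):=\infty$.

We first need a counterpart to Lemma \ref{lemdelta}.

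\begin{Lem}\label{lemslim}
A flat surface $T$ of any area satisfies $\delta(T)\leq2\rho(T)$.
\end{Lem}
\begin{proof}
Two sides of a geodesic triangle in $\tilde T$ meet in a segment, possibly a point,
at their common vertex. Unless the triangle is a tripod, removing these overlaps
leaves three geodesic arcs which bound a disc $P$. The Gauss--Bonnet formula for
$P$ has total $2\pi$. The three corners contribute less than $3\pi$, the other
boundary points at most $0$, and an interior singularity at most $-\pi$. So the
interior of $P$ contains no singularity.

Let $t>\rho(T)$, and suppose that a point $x$ on a side $c$ of $P$ has distance
greater than $2t$ from the other two sides. Follow a geodesic from $x$ which
bisects the inner angle of $P$, and let $y$ be its point at distance $t$. By
\eqref{eqcos} this geodesic does not return to $c$, and $d(y,c)=t$. So the open
ball of radius $t$ about $y$ lies in the interior of $P$. But this ball contains a
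singularity, a contradiction.
\end{proof}

The next theorem implies \cite[Theorem 5.1]{Dan}. As in that paper we cut
geodesics at the branch points, but we then sum a geometric series, as is done for
saddle connections in \cite{CP}. See \cite{CI} for an exact description of the
entropy of a branched covering as a pressure.

\begin{Thm}\label{thmcover}
There is a number $a(S)>0$, depending only on $S$, such that
$$e(T)\leq a(S)+\frac{2\log\lambda(T)}{l_b(T)}\qquad\text{and}\qquad
\hdim(T)\leq8\hdim(S)\,e(T).$$
\end{Thm}
\begin{proof}
Fix $s_0>e(S)$. The sums $\sum_\gamma\exp(-s_0\,d(x,\gamma y))$ have a bound $M$
independent of $x,y\in\tilde S$, because $x$ and $y$ can be moved into a compact
fundamental domain. At most one point of $\Gamma y$ is closer to $x$ than
$l_0(S)/2$. So we can choose $a=a(S)\geq s_0$ such that for all $x,y$
\begin{equation}\label{eqsum}
\sum_{\gamma\in\Gamma}\exp(-a\,d(x,\gamma y))
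\leq1+M\exp\bigl(-(a-s_0)\,l_0(S)/2\bigr)\leq2 .
\end{equation}

If $k=0$, then $e(T)=e(S)\leq a$. Assume $k\geq1$. Call a nonconstant local
geodesic in $T$ \textit{elementary} if it joins branch points and has none in its
interior. An elementary arc $c$ starting at a given branch point $b$ projects to a
local geodesic from $f(b)$ to one of at most $k$ points. At most $n$ such arcs have
the same projection. Hence \eqref{eqsum} gives $\sum_c\exp(-a\,l(c))\leq2nk$, where
$l(c)\geq l_b(T)$ is the length of $c$. For $s:=a+2\log\lambda(T)/l_b(T)$ we obtain
$$\sum_c\exp(-s\,l(c))\leq\frac{2nk}{(n+k)^2}\leq\frac12 .$$
Every locally geodesic loop at a branch point is a concatenation of elementary
arcs. So the Poincar\'e series of $T$ at $s$, based at a lifted branch point, is at
most $\sum_{m\geq0}2^{-m}$. This shows $e(T)\leq s$.

Paths in $S$ lift to $T$, and preimages of singularities are singularities, so
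$\rho(T)\leq\rho(S)$. Lemmas \ref{lemslim} and \ref{lemdelta} give
$\delta(T)\leq\frac83\delta(S)$. Moreover $l_0(S)\leq2$ by Lemma \ref{lemloop}, so
\eqref{eqkey} yields $e(S)\geq\frac12\log2>\frac13$. By \eqref{eqhdim},
\[
\frac{\hdim(T)}{\hdim(S)}=\frac{\delta(T)\,e(T)}{\delta(S)\,e(S)}\leq8\,e(T).
\qedhere
\]
\end{proof}

\end{document}
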